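\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\title{Domains of spectral synthesis for invariant subspaces and convolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Int{\operatorname{int}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
The plane domains in which spectral synthesis holds for analytic functions are described completely. All closed differentiation-invariant subspaces admit synthesis if and only if the domain is starlike at infinity. The solution spaces of all homogeneous convolution equations admit synthesis if and only if the domain is convex or starlike at infinity. For bounded strictly pseudoconvex domains in $\CC^n$ the latter property is equivalent to convexity.

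\medskip
{\bf Keywords:} spectral synthesis, invariant subspace, convolution equation, domain starlike at infinity
\end{abstract}

\section{Introduction}

This paper concerns approximation by exponential polynomials in the space $A(G)$ of functions analytic in a domain $G\subset\CC^n$, with the topology of locally uniform convergence. A closed subspace $W\subset A(G)$ is \emph{invariant} if it contains the derivatives of its elements. It \emph{admits spectral synthesis} if the exponential polynomials belonging to $W$ are dense in $W$. Every functional $\mu\in A(G)'$ is given by a measure with compact support in $G$ and defines the homogeneous convolution equation
\[
(\mu*f)(t):=\int f(z+t)\,d\mu(z)=0\quad\text{for all small }t.
\]
Its solutions form the invariant subspace $W_\mu$ of all $f\in A(G)$ such that $\mu(\partial^\alpha f)=0$ for every multi-index $\alpha$.

There are two classical questions: in which domains does every invariant subspace admit synthesis, and in which domains does every $W_\mu$ admit it? The study of single equations goes back to Ritt and Valiron (see \cite{VAL}). Schwartz \cite{SCH} proved synthesis for all invariant subspaces of $A(\CC)$. Krasichkov-Ternovskii \cite{KT1}, \cite{KT2} treated convex plane domains. There every $W_\mu$ admits synthesis, and so does every invariant subspace if the domain is unbounded, whereas in bounded domains synthesis can fail for systems. The results for non-convex domains that we know of concern special shapes, such as domains swept out by translates of the conjugate diagram of the equation \cite{KT3} and curvilinear strips \cite{MER}. In $\CC^n$ synthesis in $W_\mu$ is due to Ehrenpreis \cite{EHR} and Malgrange \cite{MAL} for entire functions, and to Yulmukhametov \cite{YUL} and Krivosheev and Napalkov \cite{KN} for arbitrary convex domains.

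We answer both questions for all plane domains, with no assumption on the boundary (Theorem 1). Every invariant subspace admits synthesis exactly when $G$ is \emph{starlike at infinity}, that is, when there is $v\ne0$ with $G+sv\subset G$ for all $s\ge0$. In any other domain some system of two convolution equations has a nonzero rational solution and no exponential solution. Every $W_\mu$ admits synthesis exactly when $G$ is convex or starlike at infinity. The sufficiency of these conditions is deduced from \cite{KT2}; the main part of the work is their necessity. We also show that synthesis fails for a single difference equation in every non-convex bounded strictly pseudoconvex domain in $\CC^n$ (Theorem 2).

Below $\langle z,w\rangle:=\sum z_jw_j$, $z\cdot w:=\re\langle z,\overline w\rangle$, and $B(a,r)$ is an open ball. All measures are complex and compactly supported, and $\widehat\mu(\zeta):=\int e^{\langle z,\zeta\rangle}d\mu(z)$. We write $(\mu*f)(t)$ whenever $f$ is analytic on $\supp\mu+t$.

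\section{Geometric conditions for spectral synthesis}

\subsection{Characteristics of the boundary of a domain}

We need one consequence of the failure of starlikeness at infinity and one consequence of the failure of convexity.

\begin{definition}
(a) Let $G\subset\CC^n$ be a domain, $q\in\CC^n\setminus G$, and let $\xi$ be a unit vector. The pair $(q,\xi)$ is a \emph{dent} of $G$ if there are $\alpha<0<\beta$ and $\delta>0$ such that $G$ contains the points $q+\alpha\xi$, $q+\beta\xi$ and
\[
q+(x+iy)\xi,\qquad \alpha\le x\le\beta,\quad -\delta<y<0 .
\]
We call $q+[\alpha,\beta]\xi$ the segment of the dent.

(b) A convex compact set $P\subset\CC$ is \emph{tapered} if $0\in\Int P$ and there are $\omega>0$ and $s_0,s_1\in\CC$ such that
\begin{equation}\label{taper}
0<\im s_0<\im s_1,\qquad (s_0+\omega\ZZ)\cap P=\emptyset,\qquad [s_1,s_1+\omega]\subset\Int P .
\end{equation}
\end{definition}

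\begin{remark}\label{rem1}
(i) In a dent $(q,\xi)$ one may replace $q$ by any point of the segment that does not belong to $G$.

\noindent
(ii) A convex compact set $P\subset\CC$ with nonempty interior and a unique lowest point has a tapered translate. Indeed, take a horizontal segment $[s_1,s_1+\omega]\subset\Int P$. A horizontal line slightly above the lowest point lies below this segment and meets $P$ in an interval shorter than $\omega$. Hence it contains a point $s_0$ with $(s_0+\omega\ZZ)\cap P=\emptyset$. It remains to move the origin to an interior point of $P$ below this line.
\end{remark}

The first lemma uses the argument behind the Bony--Brezis theorem on flow-invariant sets \cite{BONY}.

\begin{lemma}\label{normals}
Let a domain $G\subset\CC$ not be starlike at infinity. There are points $q_1,\dots,q_m\notin G$ (not necessarily distinct), unit vectors $\nu_1,\dots,\nu_m$ and $r_0>0$ such that $B(q_j-r_0\nu_j,r_0)\subset G$ for all $j$ and the polygon
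\[
P_0:=\{t\in\CC\,|\,t\cdot\nu_j\le1,\ 1\le j\le m\}
\]
is bounded.
\end{lemma}

\begin{proof}
Fix a unit vector $v$. For some $z\in G$ the Lipschitz function $d(s):=\dist(z+sv,\CC\setminus G)$ has a positive zero. Since $d(0)>0$, there is $s>0$ at which $d(s)>0$ and $d'(s)$ exists and is negative. Let $q$ be a point of $\CC\setminus G$ nearest to $z+sv$, and let $\nu:=(q-z-sv)/d(s)$. Then $B(q-r\nu,r)\subset G$ for $0<r\le d(s)$. The function $s'\mapsto|z+s'v-q|$ majorizes $d$ and equals it at $s$. So their derivatives at $s$ coincide, that is, $v\cdot\nu=-d'(s)>0$.

Finitely many of the open arcs $\{v\,|\,v\cdot\nu>0\}$ obtained in this way cover the unit circle. For the corresponding vectors $\nu_j$ the function $\max_j v\cdot\nu_j$ has a positive minimum on the circle. Hence $P_0$ is bounded.
\end{proof}

\begin{lemma}\label{dents}
A non-convex domain $G\subset\CC$ has dents $(q,\xi)$ with infinitely many different $\xi$.
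\end{lemma}

\begin{proof}
There are points $a,b,c$ with $[a,b]\cup[b,c]\subset G$ and $[a,c]\not\subset G$. Otherwise induction on the number of links of a polygonal line would show that $G$ is convex. These points are not collinear. After a slight prolongation of $[b,a]$ beyond $a$ and of $[b,c]$ beyond $c$, the interior of the closed triangle $\Delta$ with vertices $a,b,c$ meets $\CC\setminus G$. This remains true if $[b,c]$ is prolonged a little further, so infinitely many directions of $c-a$ occur.

Fix such a triangle. Let $s\in(0,1)$ be the least number for which $\Delta_s:=b+s(\Delta-b)$ meets $\CC\setminus G$, and let $I$ be the side of $\Delta_s$ opposite to $b$. Then $\Delta_s\setminus I\subset G$, both ends of $I$ lie in $G$, and $I$ contains a point $q\notin G$. Write $I=q+[\alpha,\beta]\xi$, where the sign of $\xi=\pm(c-a)/|c-a|$ is chosen so that $\im((b-q)/\xi)<0$. A point $q+(x+iy)\xi$ with $\alpha\le x\le\beta$ and $-\delta<y<0$ lies either in $\Delta_s\setminus I$ or within $O(\delta)$ of an end of $I$. For small $\delta$ it therefore belongs to $G$.
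\end{proof}

\subsection{Existence of special measures and subspaces}

The next lemma shows that, if $G$ is not starlike at infinity, the equation $\lambda*R=\psi$ with a suitable rational function $R$ can be solved for the measure $\lambda$.

Let $G$, $q_j$, $\nu_j$, $P_0$ be as in Lemma \ref{normals}, and let $P$ be a translate of $P_0$ with $0\in\Int P$. Thus $P=\{t\,|\,t\cdot\nu_j\le h_j,\ 1\le j\le m\}$ with $h_j>0$. Let $Q\subset\CC\setminus G$ be a finite set containing all $q_j$. Put
\[
E_j:=\{t\in P\,|\,t\cdot\nu_j=h_j\},\qquad
K_\eps:=\bigcup_{j=1}^m(q_j-\eps E_j),\qquad
R(z):=\sum_{q\in Q}\frac1{z-q},
\]
and $r_\eps:=\eps\max_{t\in P}|t|$.

\begin{lemma}\label{cage}
Let $0<\theta<1$. For all sufficiently small $\eps>0$ the following assertions hold.
\begin{itemize}
\item[(i)] $K_\eps+\eps\theta P\subset G$.
\item[(ii)] If $u$ is a rational function with poles in $\eps\theta P$ and $u(\infty)=0$, then
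\[
|u(w)|\le\frac{2r_\eps}{|w|}\max_{z\in K_\eps}\Big|\sum_{q\in Q}u(q-z)\Big|,\qquad w\notin\Int(\eps P).
\]
\item[(iii)] For every $\psi$ analytic in a neighborhood of $\eps P$ there is a measure $\lambda$ on $K_\eps$ such that $\lambda*R=\psi$ on $\eps\theta P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): A point of $K_\eps+\eps\theta P$ has the form $q_j+\eps w$ with $w\in\theta P-E_j$. Here $w$ is bounded and $w\cdot\nu_j\le-(1-\theta)h_j$. So for small $\eps$
\[
|\eps w+r_0\nu_j|^2=r_0^2+2r_0\eps\,w\cdot\nu_j+\eps^2|w|^2<r_0^2,
\]
and the point lies in $B(q_j-r_0\nu_j,r_0)$.

(ii): Let $M$ be the maximum of $|u|$ on $\partial(\eps P)$. The maximum principle, applied to $wu(w)$ outside $\eps P$, gives
\begin{equation}\label{schwarz}
|u(w)|\le r_\eps M/|w|,\qquad w\notin\Int(\eps P).
\end{equation}
The value $M$ is attained at a point $t\in\eps E_j$ for some $j$. For $z:=q_j-t\in K_\eps$ we have
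\[
\sum_{q\in Q}u(q-z)=u(t)+\sum_{q\in Q\setminus\{q_j\}}u(q-q_j+t).
\]
By \eqref{schwarz}, for small $\eps$ the last sum has modulus at most $C\eps M$, where $C$ depends only on $P$ and $Q$. If $C\eps\le1/2$, then $M\le2|\sum_q u(q-z)|$. Together with \eqref{schwarz} this proves (ii).

(iii): For finitely many $t_k\in\eps\theta P$ and $c_k\in\CC$ put $u(w):=\sum_k c_k/(t_k-w)$. Then
\[
\sum_{q\in Q}u(q-z)=\sum_kc_kR(z+t_k),\qquad
\sum_kc_k\psi(t_k)=-\frac1{2\pi i}\int_{\partial(\eps P)}u(w)\psi(w)\,dw .
\]
By (ii) there is a constant $C$, independent of the $t_k$ and $c_k$, such that
\[
\Big|\sum_kc_k\psi(t_k)\Big|\le C\max_{z\in K_\eps}\Big|\sum_kc_kR(z+t_k)\Big| .
\]
Hence the correspondence $R(\cdot+t)\mapsto\psi(t)$, $t\in\eps\theta P$, extends to a bounded linear functional on $C(K_\eps)$. This is the required measure.
\end{proof}

We now show that a pole placed in a dent obstructs approximation. This is done in $\CC^n$, since it will also be needed in Section 3.

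Let $(0,\xi)$ be a dent of $G\subset\CC^n$ with segment $I=[\alpha,\beta]\xi$. Let $f_0$ be meromorphic in an open set containing $G\cup I$ and analytic at every point of $(G\cup I)\setminus\{0\}$. Suppose that near the origin
\begin{equation}\label{pole}
f_0=1/\Phi,\qquad \Phi\ \text{is analytic},\quad\Phi(0)=0,\quad\Phi'(0)\xi\ne0 .
\end{equation}
Put $\ell(t):=\Phi'(0)t/\Phi'(0)\xi$. For a tapered set $P_1\subset\CC$, with $\omega,s_0,s_1$ as in \eqref{taper}, let
\begin{equation}\label{body}
P:=\{t\in\CC^n\,|\,\ell(t)\in P_1,\ |t-\ell(t)\xi|\le1\}.
\end{equation}
This is a convex compact set whose interior contains $0$ and $[s_1,s_1+\omega]\xi$. If $n=1$ and $\xi=1$, then $P=P_1$. Fix $\theta\in(0,1)$ with $[s_1,s_1+\omega]\xi\subset\theta P$.

\begin{lemma}\label{obstruction}
For every sufficiently small $\eps>0$ there is a finite set $Z_0\subset G$, lying within $O(\eps)$ of $I$, with the following properties.
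\begin{itemize}
\item[(i)] $Z_0+\eps P\subset\conv G$, and $f_0$ is analytic on $Z_0+\eps P$.
\item[(ii)] Let $\lambda$ be a measure with $\supp\lambda+\eps\theta P\subset G$, and let $f_1\in A(\conv G)$. Put
\[
\mu:=\sum_{b\in Z_0}\delta_b+\lambda,\qquad f:=f_0+f_1 .
\]
If $\mu*f=0$ on $\eps\theta P$, then $f|_G$ belongs to $W_\mu$ but is not a limit in $A(G)$ of entire functions from $W_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b_k:=\eps(k\omega-s_0)$. Let $k_1$ and $k_2$ be the least and the greatest integers $k$ with $\eps k\omega\in[\alpha,\beta]$, and let
\[
Z_0:=\{b_k\xi\,|\,k_1\le k\le k_2\},\qquad \mu_0:=\sum_{b\in Z_0}\delta_b .
\]
By the definition of a dent, $s\xi\in G$ whenever $s$ is sufficiently close to $\alpha$ or $\beta$, and whenever $\im s<0$ and $s$ is sufficiently close to $[\alpha,\beta]$. Since $\im b_k<0$, we have $Z_0\subset G$ for small $\eps$.

(i): The set $Z_0+\eps P$ lies within $O(\eps)$ of $I$, and $I$ is a compact subset of the open set $\conv G$. This gives the inclusion. By \eqref{taper} there is $c>0$ such that
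\[
|k\omega-s_0+\ell(t)|\ge c(1+|k|),\qquad k\in\ZZ,\ t\in P .
\]
Thus a point $z=b_k\xi+\eps t$, $t\in P$, satisfies $|\ell(z)|\ge c\eps(1+|k|)$ and $|z|\le C\eps(1+|k|)$. So $z\ne0$ and $|\ell(z)|\ge(c/C)|z|$. Since $\Phi(z)=(\Phi'(0)\xi)\ell(z)+O(|z|^2)$, there is $r>0$, independent of $\eps$, such that $\Phi$ has no zeros in $(Z_0+\eps P)\cap B(0,r)$. The remaining points of $Z_0+\eps P$ lie within $O(\eps)$ of the compact set $I\setminus B(0,r/2)$, on which $f_0$ is analytic. This proves (i).

(ii): Define a measure $\varkappa$ on $\eps\theta P$ by
\[
\varkappa(g):=\int_{[\eps s_1,\,\eps(s_1+\omega)]}g(s\xi)\,ds .
\]
Put $a:=b_{k_1}+\eps s_1$ and $a':=b_{k_2+1}+\eps s_1$. Then $a=\alpha+O(\eps)$, $a'=\beta+O(\eps)$ and $\im a=\im a'=\eps\im(s_1-s_0)>0$. The translates of the segment of integration by the numbers $b_k$ fit end to end. Therefore
\begin{equation}\label{telescope}
\varkappa(\mu_0*g)=\int_{[a,a']}g(s\xi)\,ds
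\end{equation}
both for entire $g$ and, by (i), for $g=f$.

Let $\gamma$ be the polygonal path with successive vertices $a,\overline a,\overline{a'},a'$. For small $\eps$ we have $\gamma\xi\subset G$. Hence
\[
\tau(g):=\int_\gamma g(s\xi)\,ds+\varkappa(\lambda*g)
\]
is a continuous linear functional on $A(G)$. Let $\Gamma$ be the positively oriented boundary of the rectangle with these four vertices. By \eqref{telescope}, for entire $g$ and for $g=f$,
\[
\tau(g)=\int_\Gamma g(s\xi)\,ds+\varkappa(\mu*g).
\]
If $g\in W_\mu$ is entire, then $\mu*g\equiv0$, and so $\tau(g)=0$. The rectangle lies within $O(\eps)$ of $[\alpha,\beta]$. Thus the only singularity of $f(s\xi)$ in it is the simple pole at the interior point $s=0$. Since $\varkappa(\mu*f)=0$, we obtain $\tau(f)=2\pi i/(\Phi'(0)\xi)\ne0$.
\end{proof}

The last lemma reduces domains starlike at infinity to convex ones.

\begin{lemma}\label{slide}
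Let $G\subset\CC$ be a domain with $G+x\subset G$ for all $x\ge0$, and let $\Pi:=G+\RR$. For every invariant subspace $W\subset A(G)$ there is an invariant subspace $\widetilde W\subset A(\Pi)$ whose restriction to $G$ is a dense subspace of $W$.
\end{lemma}

\begin{proof}
The set $\Pi$ is a horizontal strip, a half-plane or the plane. The domains $G-x$ increase with $x$ and exhaust $\Pi$. So for each convex compact set $L\subset\Pi$ there is $x_L\ge0$ such that $L+x\subset G$ for $x\ge x_L$.

Every $\sigma\in A(\Pi)'$ belongs to one of the sets
\[
U_{L,C}:=\{\sigma\,|\,|\sigma(g)|\le C\max_L|g|\ \text{for all } g\in A(\Pi)\}
\]
and is then given by a measure on $L$. For $f\in A(G)$ the function $\sigma*f$ is analytic on $[x_L,+\infty)$. For fixed $x\ge x_L$ Runge's theorem gives polynomials $p_k$ converging to $f(\cdot+x)$ uniformly near $L$, and
\begin{equation}\label{runge}
(\sigma*f)(x)=\lim_{k\to\infty}\sigma(p_k)\quad\text{uniformly in }\sigma\in U_{L,C}.
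\end{equation}
In particular, any two measures representing $\sigma$ give the same values $(\sigma*f)(x)$ for large $x$.

Let $N$ be the space of all $\sigma\in A(\Pi)'$ such that, for each $f\in W$, $(\sigma*f)(x)=0$ for large $x$. For $\sigma\in U_{L,C}$ this is equivalent, by analyticity, to $(\sigma*f)(x)=0$ for all $f\in W$ and $x\ge x_L$. By \eqref{runge} each set $N\cap U_{L,C}$ is weak$^*$ closed. By the Krein--\v Smulian theorem for Fr\'echet spaces \cite[IV.6.4]{SCHAEFER}, $N$ is weak$^*$ closed. Hence $N$ is the annihilator of a closed subspace $\widetilde W\subset A(\Pi)$. If $\sigma\in N$ and $\sigma_1(g):=\sigma(g')$, then $\sigma_1*f=\sigma*f'$ for large $x$, so $\sigma_1\in N$. Thus $\widetilde W$ is invariant.

Let $\mu$ be a measure with support in $G$. For $f\in W$ the function $\mu*f$ is analytic on $[0,+\infty)$, and its derivatives at $0$ are $\mu(f^{(k)})$. Consequently $\mu$ annihilates $W$ if and only if $\mu\in N$, that is, if and only if $\mu$ annihilates $\widetilde W|_G$. By the Hahn--Banach theorem $W$ is the closure of $\widetilde W|_G$.
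\end{proof}

\subsection{Main result}

We use the following two theorems of Krasichkov-Ternovskii \cite{KT2}.
\begin{itemize}
\item[(K1)] If $G\subset\CC$ is a convex domain, then $W_\mu$ admits spectral synthesis for every $\mu\in A(G)'$.
\item[(K2)] If $G\subset\CC$ is an unbounded convex domain, then every invariant subspace of $A(G)$ admits spectral synthesis.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be an arbitrary domain in $\CC$.

\noindent
(I) The following assertions are equivalent:
\begin{itemize}
\item[(i)] Every invariant subspace of $A(G)$ admits spectral synthesis.
\item[(ii)] Every nonzero invariant subspace of $A(G)$ contains an exponential $e^{\zeta z}$.
\item[(iii)] If $\mu_1,\mu_2\in A(G)'$ and $\widehat\mu_1,\widehat\mu_2$ have no common zeros, then $W_{\mu_1}\cap W_{\mu_2}=\{0\}$.
\item[(iv)] $G$ is starlike at infinity.
\end{itemize}

\noindent
(II) The following assertions are equivalent:
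\begin{itemize}
\item[(i)] $W_\mu$ admits spectral synthesis for every $\mu\in A(G)'$.
\item[(ii)] For every $\mu\in A(G)'$ with $\widehat\mu\not\equiv0$, the entire functions in $W_\mu$ are dense in $W_\mu$.
\item[(iii)] $G$ is convex or starlike at infinity.
\end{itemize}
\end{theorem}

\begin{proof}
All the assertions are invariant under translations and rotations of $G$.

(I): (iv)$\Rightarrow$(i): We may assume that $G+x\subset G$ for $x\ge0$. Given $W$, take $\widetilde W$ from Lemma \ref{slide}. By (K2) the exponential polynomials in $\widetilde W$ are dense in $\widetilde W$. Hence their restrictions to $G$ are dense in $W$.

(i)$\Rightarrow$(ii): A nonzero exponential polynomial and its derivatives span a finite-dimensional space, which contains an eigenfunction of differentiation.

(ii)$\Rightarrow$(iii): The function $e^{\zeta z}$ lies in $W_\mu$ if and only if $\widehat\mu(\zeta)=0$.

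(iii)$\Rightarrow$(iv): Suppose that $G$ is not starlike at infinity. Fix a closed disc $D\subset G$. Apply Lemma \ref{cage} with $P=P_0$, $Q=\{q_1,\dots,q_m\}$ and $\theta=1/2$. Take $\eps$ so small that the closed discs of radius $r_\eps$ centered at the points of $Q$ are pairwise disjoint and do not meet $D$. The complement $\Omega$ of their union is connected. Put $K:=K_\eps\cup D\subset G$.

Let $X$ be the linear span of $R,R',R'',\dots$. Each $\varphi\in X$ has the form $\sum_{q\in Q}u(q-z)$, where $u(w)$ is a polynomial in $1/w$ without constant term. By Lemma \ref{cage}\,(ii) there is a constant $C$ such that
\[
|\varphi(z)|\le\frac{C}{\dist(z,Q)}\max_K|\varphi|,\qquad \varphi\in X,\ z\in\Omega .
\]
Assume that a sequence in $X$ converges to $e^{\zeta z}$ uniformly on $K$. By Vitali's theorem it converges to $e^{\zeta z}$ throughout $\Omega$. The estimate then shows that $e^{\zeta z}\to0$ as $z\to\infty$, which is impossible.

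Let $Y$ be the Banach space of measures on $K$ annihilating $X$. By the preceding paragraph, $\mu\mapsto\widehat\mu(\zeta)$ is a nonzero continuous functional on $Y$ for every $\zeta\in\CC$. Choose $\mu_1\in Y$ with $\widehat\mu_1(0)\ne0$. The zero set of $\widehat\mu_1$ is at most countable. By Baire's theorem there is $\mu_2\in Y$ such that $\widehat\mu_2$ vanishes at no point of this set. Since $0\ne R\in W_{\mu_1}\cap W_{\mu_2}$, assertion (iii) fails.

\medskip
(II): The implication (iii)$\Rightarrow$(i) follows from (K1) and (I), and (i)$\Rightarrow$(ii) is obvious.

(ii)$\Rightarrow$(iii): We first show that $G$ is simply connected. Otherwise there is a closed path $\gamma$ in $G$ with nonzero index about a point $q\notin G$. Put
\[
\mu(g):=\int_\gamma\frac{g(z)}{z-q}\,dz .
\]
On entire functions $\mu$ is a nonzero multiple of $\delta_q$. So $\widehat\mu\not\equiv0$, and $W_\mu$ contains no nonzero entire function. But $1/(z-q)\in W_\mu$, contrary to (ii).

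Suppose now that $G$ is neither convex nor starlike at infinity. Take $q_j$, $\nu_j$, $P_0$ from Lemma \ref{normals}. By Lemma \ref{dents} there is a dent $(q,\xi)$ such that $\xi$ is orthogonal to no $\nu_j$ and parallel to no nonzero difference $q_i-q_j$. Its segment $I$ contains at most one point of the set $\{q_1,\dots,q_m\}$. If it contains one, we take that point as $q$ (Remark \ref{rem1}\,(i)). Then $Q:=\{q,q_1,\dots,q_m\}$ meets $I$ only at $q$. After a translation and a rotation we may assume that $q=0$ and $\xi=1$.

The polygon $P_0$ has no horizontal side, so it has a unique lowest point. By Remark \ref{rem1}\,(ii) it has a tapered translate $P$. The function $f_0:=R$ is analytic on $(G\cup I)\setminus\{0\}$ and satisfies \eqref{pole}. Choose $\theta$ as in Lemma \ref{obstruction}, and take $\eps$ so small that Lemmas \ref{cage} and \ref{obstruction} both apply. By Lemma \ref{obstruction}\,(i) the function
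\[
\psi(t):=-\sum_{b\in Z_0}R(b+t)
\]
is analytic in a neighborhood of $\eps P$. Lemma \ref{cage} gives a measure $\lambda$ with $\supp\lambda+\eps\theta P\subset G$ and $\lambda*R=\psi$ on $\eps\theta P$. Thus $\mu:=\sum_{b\in Z_0}\delta_b+\lambda$ satisfies $\mu*R=0$ on $\eps\theta P$. By Lemma \ref{obstruction}\,(ii) with $f_1=0$, the solution $R\in W_\mu$ is not a limit of entire solutions.

Finally, $\widehat\mu\not\equiv0$. Otherwise all polynomials would belong to $W_\mu$, and they are dense in $A(G)$ by Runge's theorem. This contradicts (ii).
\end{proof}

\begin{corollary}
Let a plane domain $G$ contain no ray. Then some nonzero invariant subspace of $A(G)$ contains no exponential. All subspaces $W_\mu$ admit spectral synthesis if and only if $G$ is convex.
\end{corollary}

\begin{remark}
(i) Every invariant subspace admits synthesis in the non-convex domain $\{x+iy\,|\,y<x^2\}$ and in the plane slit along a ray. Synthesis fails already for a single equation in the curvilinear strip $\{x+iy\,|\,|y-\sin x|<1/2\}$ and in the plane slit along $[0,i]\cup[0,+\infty)$.

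\noindent
(ii) In every counterexample constructed in the proof of Theorem \ref{main}, the function that cannot be approximated is rational.
\end{remark}

\section{Difference equations in domains of $\CC^n$}

\subsection{Solvability of the inhomogeneous equation}

For a bounded set $M\subset\CC^n$ put $h_M(\nu):=\sup_{z\in M}z\cdot\nu$ and $H_M(\zeta):=h_M(\overline\zeta)$.

We use the Ehrenpreis--Martineau theorem (see \cite[\S\,4.5]{HOR}, \cite{KN}). For a convex domain $\Omega$ it states that $\sigma\mapsto\widehat\sigma$ is a topological isomorphism of $A(\Omega)'$ onto the inductive limit, over the convex compact sets $M\subset\Omega$, of the Banach spaces of entire functions $F$ with $\sup|F|e^{-H_M}<\infty$. In particular, if $\chi$ is analytic near a convex compact set $M\ni0$, there is a constant $C$ such that
\begin{equation}\label{EM}
|(p(\partial)\chi)(0)|\le C\sup_{\zeta\in\CC^n}|p(\zeta)|e^{-H_M(\zeta)}
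\end{equation}
for all polynomials $p$.

The next lemma takes the place of Lemma \ref{cage}. It is a form of the known solvability theorems in convex domains (see \cite{MOR}); we include a short proof.

\begin{lemma}\label{solve}
Let $D\subset\CC^n$ be a bounded convex domain, $Z\subset D$ a nonempty finite set, and $\mu:=\sum_{b\in Z}\delta_b$. Let $M\ni0$ be a convex compact set with $h_D\le h_Z+h_M$. For every $\chi$ analytic near $M$ there is $f_1\in A(D)$ such that $\mu*f_1=\chi$ near $0$.
\end{lemma}

\begin{proof}
Consider the sums $S(\eta)=\sum_{b\in Z}c_be^{\langle b,\eta\rangle}$ with $\max|c_b|=1$. None of them vanishes identically. So each has no zeros on some circle $\{w\eta_0\,|\,w\in\CC,\ |w|=1\}$ with $|\eta_0|\le1$. The set of coefficients is compact, so there is $c>0$ such that each $S$ satisfies $|S|\ge c$ on a circle of this kind. For every $\zeta$ the function $\eta\mapsto e^{-H_Z(\zeta)}\widehat\mu(\zeta+\eta)$ is one of these sums. By the maximum principle, every polynomial $p$ satisfies
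\begin{equation}\label{division}
c\,|p(\zeta)|\,e^{H_Z(\zeta)}\le\max_{|\eta|\le1}|(p\widehat\mu)(\zeta+\eta)| .
\end{equation}

Let $\Lambda_p(g):=\mu(p(\partial)g)$. This is a bounded functional on the Hilbert space $A(D)\cap L^2(D)$. Applying it to exponentials gives $|p\widehat\mu|\le C\|\Lambda_p\|e^{H_D}$. By \eqref{division} and the hypothesis, $|p|\le C'\|\Lambda_p\|e^{H_M}$. By \eqref{EM} the linear map $\Lambda_p\mapsto(p(\partial)\chi)(0)$ is therefore well defined and bounded. The Hahn--Banach theorem and reflexivity give $f_1\in A(D)\cap L^2(D)$ with $\Lambda_p(f_1)=(p(\partial)\chi)(0)$ for all $p$. Thus $\mu*f_1$ and $\chi$ have the same Taylor series at $0$.
\end{proof}

\subsection{Necessity of convexity}

\begin{theorem}\label{scv}
Let $G\subset\CC^n$ be a bounded domain with $C^2$ boundary. Suppose that $\overline G$ has a basis of pseudoconvex neighborhoods and that the strictly pseudoconvex points are dense in $\partial G$. If $G$ is not convex, there is a nonempty finite set $Z\subset G$ such that the equation
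\[
\sum_{b\in Z}f(b+t)=0\quad\text{for all small }t
\]
has a solution $f\in A(G)$ that is not a limit in $A(G)$ of entire solutions.
\end{theorem}

\begin{proof}
We first find a dent. Let $\rho$ be a $C^2$ defining function of $G$. A domain with $C^2$ boundary is convex if the real Hessian of its defining function is nonnegative on all real tangent spaces \cite[\S\,2.1]{HORCONV}. Hence the set of boundary points at which the Hessian of $\rho$ is negative on some tangent vector is nonempty. It is relatively open, so it contains a strictly pseudoconvex point, which we take as the origin.

The tangent vectors at $0$ on which the Hessian is negative form a relatively open set, symmetric about $0$. So it contains a unit vector $\xi$ with $d\rho(0)(i\xi)>0$. Then $\rho(x\xi)<0$ for small real $x\ne0$, and $\rho((x+iy)\xi)$ increases strictly in $y$ near $0$. Thus $(0,\xi)$ is a dent with a segment $I=[-\beta,\beta]\xi\subset G\cup\{0\}$.

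Next we place a pole in this dent. Let $F$ be the Levi polynomial at $0$ of a defining function that is strictly plurisubharmonic near $0$. Then $F(0)=0$, and $\re F'(0)$ is a positive multiple of $d\rho(0)$, so $F'(0)\xi\ne0$. For some $r>0$ we have $\re F(z)<0$ whenever $z\in\overline G$ and $0<|z|\le2r$. Choose a pseudoconvex neighborhood $G'$ of $\overline G$ disjoint from the compact set $\{z\,|\,F(z)=0,\ r\le|z|\le2r\}$. The first Cousin problem is solvable in $G'$ \cite[\S\,5.5]{HOR}. So there is a meromorphic function $f_0$ in $G'$ that is analytic for $|z|>r$ and such that $f_0-1/F$ is analytic for $|z|<2r$. It is analytic on $\overline G\setminus\{0\}$ and satisfies \eqref{pole}. Let $P_1$ be a tapered translate of a disc, define $P$ by \eqref{body}, and take $\theta$ and $Z_0$ as in Lemma \ref{obstruction}.

We now choose the remaining points of $Z$. Put $D:=\conv G$ and $\Sigma:=\overline G\cap\partial D$. The compact set $\Sigma$ does not meet $I\subset D$, so $f_0$ is analytic near $\Sigma$. For each unit vector $\nu$ choose $z_\nu\in\Sigma$ with $z_\nu\cdot\nu=h_D(\nu)$. The outer normal to $\partial G$ at $z_\nu$ is $\nu$. Fix $\theta'\in(\theta,1)$ and put
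\[
a_\nu:=z_\nu-\eps\theta'h_P(\nu)\nu .
\]
For $t\in\theta P$ we have $(a_\nu+\eps t-z_\nu)\cdot\nu\le-\eps(\theta'-\theta)h_P(\nu)$, and $h_P$ has a positive minimum on the unit sphere. Hence $\rho(a_\nu+\eps t)\le-c\eps+O(\eps^2)$ with some $c>0$, uniformly in $\nu$ and $t$. So for small $\eps$ and all $\nu$ we have $a_\nu+\eps\theta P\subset G$, $a_\nu\notin Z_0$, and $f_0$ is analytic on $a_\nu+\eps P$. Fix such an $\eps$.

The strict inequality $a_\nu\cdot\nu'+\eps h_P(\nu')>h_D(\nu')$ holds for $\nu'=\nu$, and hence for $\nu'$ near $\nu$. By compactness of the sphere there is a finite set $Z_1$ of points $a_\nu$ such that $h_D\le h_{Z_1}+\eps h_P$. Put
\[
Z:=Z_0\cup Z_1,\qquad\lambda:=\sum_{b\in Z_1}\delta_b,\qquad\mu:=\sum_{b\in Z}\delta_b .
\]
The function $\chi:=-\mu*f_0$ is analytic near $\eps P$. Lemma \ref{solve} with $M=\eps P$ gives $f_1\in A(D)$ with $\mu*f_1=\chi$ near $0$. Since $Z+\eps\theta P\subset D$, this equality extends to $\eps\theta P$ by uniqueness. By Lemma \ref{obstruction}\,(ii), $f:=f_0+f_1$ is the required solution.
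\end{proof}

In every convex domain $G\subset\CC^n$ all subspaces $W_\mu$ admit spectral synthesis \cite{YUL}, \cite{KN}. Combining this with Theorem \ref{scv}, we obtain

\begin{corollary}
For a domain $G$ as in Theorem \ref{scv} the following assertions are equivalent:
\begin{itemize}
\item[(i)] $W_\mu$ admits spectral synthesis for every $\mu\in A(G)'$.
\item[(ii)] $W_\mu$ admits spectral synthesis for every nonzero finite sum $\mu$ of unit point masses in $G$.
\item[(iii)] $G$ is convex.
\end{itemize}
\end{corollary}

\begin{remark}
(i) The assumptions on $\overline G$ and $\partial G$ in Theorem \ref{scv} hold for all bounded strictly pseudoconvex domains. They also hold for all bounded pseudoconvex domains with real-analytic boundary (see \cite{DF} for the neighborhood basis).

\noindent
(ii) Unlike Theorem \ref{main}, Theorem \ref{scv} restricts the domain. We do not obtain a criterion for arbitrary domains in $\CC^n$, $n\ge2$.
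\end{remark}

\end{document}
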